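\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\ud}{^{(d)}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\bvol}{\overline{\vol}}
\newcommand{\blam}{\overline{\lambda}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}

\title{The higher Clifford--Severi lines}
\author{Claude}
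\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $a\colon X\to A$ be a generically finite, strongly generating morphism from a smooth complex $n$-fold to an abelian variety, and let $L$ be a line bundle with $K_X-L$ pseudoeffective. Barja, Pardini and Stoppino proved that $\vol(L)=2\,n!\,h^0_a(X,L)>0$ only if $a$ is a double cover of $A$. When $a$ contracts no divisor, we show that this is the first of an infinite sequence of extremal cases. We prove sharp inequalities $\vol(L)\ge c_{n,k}\,n!\,h^0_a(X,L)$, where $k$ depends on the monodromy of $a$ and
$$2=c_{n,2}<c_{n,3}<\dots<c_{n,\infty}=n+1 .$$
For finite $k$, equality forces $a$ to be a cover of $A$ of degree $k$. In particular, the best constant is $3\cdot 2^n/(2^n+1)$ if $a$ is not composed with an involution, and $n+1$ if $a$ is birational onto its image. The results hold for arbitrary $a$ if the volume is maximized over all twists of $L$ by contracted divisors.
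\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

The Severi inequality $K_S^2\ge 4\chi(K_S)$ for minimal surfaces of maximal Albanese dimension was proved by Pardini \cite{Pa}, and was extended to all dimensions by Barja \cite{Ba} and Zhang \cite{Zh}. Barja's version applies to line bundles other than the canonical one, in the following setting.

Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let $a\colon X\to A$ be a morphism to an abelian variety of dimension $q$. We assume throughout that $a$ is generically finite onto its image and \emph{strongly generating}, that is, $a^*$ is injective on $\Pic^0(A)$. The \emph{continuous rank} $h^0_a(X,L)$ of a line bundle $L$ is the minimum of $h^0(X,L\otimes a^*\alpha)$ over $\alpha\in\Pic^0(A)$. If it is positive, the \emph{slope} of $L$ is $\lambda(L):=\vol(L)/h^0_a(X,L)$.

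When $K_X-L$ is pseudoeffective, the Clifford--Severi inequality of \cite{Ba,BPS1} states that $\lambda(L)\ge 2\,n!$. Barja, Pardini and Stoppino \cite[Theorem 1.2]{BPS2} proved that, under the same hypothesis,
\begin{equation}\label{eq: BPS}
\lambda(L)=2\,n!\quad\Longrightarrow\quad q=n\ \text{ and }\ \deg a=2 .
\end{equation}
For the canonical bundle of a surface this goes back to \cite{BPS,LZ}. Jiang \cite{Ji} used \eqref{eq: BPS} to describe the varieties of general type and maximal Albanese dimension of smallest volume.

Much less is known above this line. By \cite{BPS1}, which extends a result of \cite{LZ}, one has $\lambda(L)\ge\frac94 n!$ if $a$ is not composed with an involution, and $\lambda(L)\ge\frac52 n!$ if $a$ is birational onto its image. The optimal constants were left open there and in \cite[\S3.2]{BPS2}. Recently Reid's conjectural inequality $K_S^2\ge6\chi(K_S)$ for surfaces with birational Albanese map was proved in \cite{DJLL}, with a correction term in $q$. We know of no sharp bound of this kind in dimension at least $3$.

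\smallskip

Two families of examples suggest what to expect (Example \ref{ex: sharp}). Set
$$c_{n,k}:=\frac{k\,(k-1)^n}{1^n+2^n+\dots+(k-1)^n}\quad(k\ge2),\qquad c_{n,\infty}:=n+1 .$$
The canonical bundle of a spectral cover of degree $k$ of an abelian $n$-fold has slope $c_{n,k}\,n!$. That of a smooth ample divisor in an abelian $(n+1)$-fold has slope $c_{n,\infty}\,n!=(n+1)!$. The sequence $c_{n,k}$ starts with
$$c_{n,2}=2,\qquad c_{n,3}=\frac{3\cdot2^n}{2^n+1},$$
and increases strictly to $c_{n,\infty}$. We prove that all these examples are extremal. The statement requires two definitions.

Let $C$ range over the irreducible components of $X\times_AX$ that dominate $a(X)$ and differ from the diagonal, and let $C^t$ be the transpose of $C$. We put
$$k(a):=1+\min_C\ \deg\,(C\cup C^t\to X).$$
Thus $k(a)=\infty$ exactly when $a$ is birational onto its image, and otherwise $2\le k(a)\le\deg a$. One has $k(a)=2$ exactly when $a$ is composed with an involution, and $k(a)=\deg a$ if the monodromy of $a$ is doubly transitive.

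Next, let $E$ range over the effective divisors contracted by $a$, and put
$$\bvol(L):=\sup_E\ \vol(L+E),\qquad \blam(L):=\frac{\bvol(L)}{h^0_a(X,L)} .$$
We have $\blam(L)=\lambda(L)$ if $a$ contracts no divisor, and also if $L$ is pulled back from the Stein factorization of $a$ (see \S\ref{ssec: volume}).

\begin{thm}\label{thm: main}
Let $L$ be a line bundle on $X$ such that $h^0_a(X,L)>0$ and $K_X-L$ is pseudoeffective, and let $k=k(a)$. Then:
\begin{enumerate}
\item $\blam(L)\ge c_{n,k}\,n!$;
\item if $k<\infty$ and equality holds, then $q=n$ and $\deg a=k$;
\item if $a$ is an embedding and equality holds, then $X$ is an ample divisor in $A$ and $L$ is numerically equivalent to $K_X$.
\end{enumerate}
The bound in {\rm(i)} is attained, with $a$ finite, for every $n\ge 2$ and every $2\le k\le\infty$.
\end{thm}

When $\blam(L)=\lambda(L)$, the case $k=2$ gives back \eqref{eq: BPS}, and the constants $\frac94$ and $\frac52$ of \cite{BPS1} are replaced by their optimal values $3\cdot2^n/(2^n+1)$ and $n+1$.

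Theorem \ref{thm: main} comes from an inequality that involves the ordinary volume and needs no hypothesis on $L$ (Theorem \ref{thm: integral}). We state it here in the birational case. Denote by $E_a$ the largest $a$-exceptional divisor on which the pullbacks of all the holomorphic $n$-forms of $A$ vanish.

\begin{thm}\label{thm: birational}
If $a$ is birational onto its image, then every line bundle $L$ on $X$ satisfies
$$h^0_a(X,L)\le\frac1{n!}\int_0^1\vol\bigl(L-t(K_X-E_a)\bigr)\,dt .$$
\end{thm}

For the canonical bundle, Theorem \ref{thm: main} reads as follows.

\begin{cor}\label{cor: canonical}
Let $X$ be a projective variety of dimension $n\ge2$ with canonical singularities and $K_X$ nef. Assume that $\chi(\omega_X)>0$, and that the Albanese map $a$ is generically finite and contracts no divisor. Then $K_X^n\ge c_{n,k(a)}\,n!\,\chi(\omega_X)$. In particular:
\begin{enumerate}
\item if $a$ is not composed with an involution, then
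$$K_X^n\ge \frac{3\cdot 2^n}{2^n+1}\,n!\,\chi(\omega_X),$$
and equality implies $q=n$ and $\deg a=3$;
\item if $a$ is birational onto its image, then $K_X^n\ge(n+1)!\,\chi(\omega_X)$.
\end{enumerate}
\end{cor}

Unlike those of \cite{Ba,BPS1,BPS2}, our proofs use no induction on the dimension. We map a large \'etale cover of $X$ onto $\pp^n$, reduce modulo $p$, and filter Frobenius powers of sections by their vanishing on successive sheets. A section that vanishes on some sheets must vanish to high order on the next one, along the locus where these sheets meet it. Each ordering of the sheets thus bounds $h^0_a(X,L)$ by a mean of volumes. Averaging over the orderings gives the inequalities, and comparing different orderings gives the classification.

Passing to \'etale covers is Pardini's trick \cite{Pa}. General projections of these covers, and the divisor along which two sheets meet, also appear in the intersection-theoretic argument of \cite{DJLL} for surfaces. The count of Frobenius powers is the one underlying Kunz's theorem \cite{Ku} and the Hilbert--Kunz proof of Lech's inequality. For Theorem \ref{thm: main} (iii) we bound sections on Frobenius thickenings by means of truncated symmetric powers; an estimate of this kind is used for a different purpose in \cite{Deg}.

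\smallskip

Our results fall short of a complete answer in two respects. For $k=\infty$ we classify the extremal case only for embeddings. More importantly, if $a$ contracts divisors then $\blam(L)$ may exceed $\lambda(L)$, and in that case Theorem \ref{thm: main} does not imply the results of \cite{BPS1,BPS2,DJLL} quoted above. The bound in (i) does hold for $\lambda(L)$ when $K_X-E_a-L$ is pseudoeffective (Remark \ref{rem: variant}), but we have not been able to settle the following.

\begin{qst}
Does Theorem \ref{thm: main} hold with $\lambda(L)$ in place of $\blam(L)$ for every $a$?
\end{qst}

\section{Preliminary results}\label{sec: prelim}

\subsection{Notation and conventions}
Varieties are irreducible and projective. They are defined over $\C$, except in Lemma \ref{lem: count} and where we reduce modulo $p$. We write $\equiv$ for numerical equivalence and put $x_+:=\max\{x,0\}$. A divisor on an $n$-fold is \emph{exceptional} for a generically finite morphism if the image of each of its components has dimension at most $n-2$.

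We keep the assumptions of the Introduction on $a\colon X\to A$. We put $Y:=a(X)$ and $m:=\deg a=\deg(X\to Y)$. We fix a very ample line bundle $H$ on $A$; its pullback $M:=a^*H$ is nef and big.

\subsection{The continuous rank}\label{ssec: rank}
Let $a_d\colon X\ud\to A$ be the base change of $a$ by the multiplication map $\mu_d\colon A\to A$, and let $D\ud$ denote the pullback to $X\ud$ of a divisor $D$ on $X$. We use the following facts, recalled in \cite[\S2]{BPS2}. The \'etale cover $X\ud\to X$ is connected, of degree $d^{2q}$, and
$$h^0_{a_d}(X\ud,L\ud)=d^{2q}h^0_a(X,L),\qquad \vol(D\ud)=d^{2q}\vol(D),\qquad M\ud\equiv d^2a_d^*H .$$
If $h^0_a(X,L)>0$, then $L$ is big. By generic vanishing, $h^0_a(X,K_X)=\chi(K_X)$.

\subsection{The volume function}\label{ssec: volume}
The volume is continuous on $N^1(X)_\R$, and $\vol^{1/n}$ is concave on the big cone \cite[\S2.2.C and Theorem 11.4.9]{La}. We define $\bvol$ on $N^1(X)_\R$ by the formula in the Introduction.

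Let $X\overset{\eta}{\to}\overline X\to A$ be the Stein factorization of $a$. If $E$ is exceptional, then
\begin{equation}\label{eq: stein}
H^0(X,j(L+E))\subseteq H^0(\overline X,j\eta_*L)\qquad\text{for all }j\ge1 .
\end{equation}
Hence $\bvol(L)=\vol(L)$ if $L$ is the pullback of a line bundle on $\overline X$. Applying this to the multiples of the big line bundle $M$, we see that $\bvol$ is finite everywhere.

\begin{lem}\label{lem: support}
Let $L$ be big. There is a linear form $\ell$ on $N^1(X)_\R$ such that:
\begin{enumerate}
\item $\ell(L)=1$, and $\vol(D)\le\ell(D)_+^n\,\bvol(L)$ for all $D$;
\item $\ell\ge0$ on pseudoeffective classes, and $\ell=0$ on $a$-exceptional divisors;
\item $\ell(D)>0$ for every divisor $D$ with $h^0(X,D)\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $f:=\bvol^{1/n}$ is positive exactly on the open convex cone $\mathcal K$ obtained by adding to the big cone the linear span of the exceptional divisors. On $\mathcal K$ it is homogeneous and superadditive, because $\vol^{1/n}$ has these properties on the big cone. A supporting hyperplane at $L$ gives a linear form $\ell$ with $\ell(L)=1$ and $f\le f(L)\ell$ on $\mathcal K$. This proves (i). It also shows that $\ell\ge0$ on the closure of $\mathcal K$, which gives (ii).

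For (iii), take a modification $\mu\colon X'\to X$ on which the moving part $F\neq0$ of $|\mu^*D|$ is free. A general member of $|F|$ is not contracted in $A$, so $(\mu^*M)^{n-1}F>0$. Hence
$$\vol(M+xD)\ge(\mu^*M+xF)^n\ge nx\,(\mu^*M)^{n-1}F$$
is unbounded as $x\to+\infty$. By (i), this forces $\ell(D)>0$.
\end{proof}

Volumes need not be preserved by reduction modulo $p$. The next two lemmas allow us to work with intersection numbers instead.

\begin{lem}\label{lem: approx}
Let $X$ be any smooth $n$-fold, let $D\in N^1(X)_\R$ and let $\varepsilon>0$. There are a smooth modification $\mu\colon X'\to X$ and an ample line bundle $P$ on $X'$ such that
$$\frac{(\mu^*D\cdot P^{n-1})_+^n}{(P^n)^{n-1}}<\vol(D)+\varepsilon .$$
\end{lem}
\begin{proof}
Adding an ample class to $D$ does not decrease the left hand side. By continuity of the volume, we may therefore assume that $D$ is rational and big. Take Fujita approximations $\mu^*D\equiv P+E$, with $P$ an ample $\Q$-divisor, $E$ effective and $P^n\to\vol(D)$. By the orthogonality estimate \cite[Theorem 4.1]{BDPP}, we have $P^{n-1}E\to0$. So the left hand side tends to $\vol(D)$, and it does not change when $P$ is replaced by a multiple.
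\end{proof}

\begin{lem}\label{lem: count}
Let $Z$ be a normal $n$-fold over an algebraically closed field and let $P$ be an ample line bundle on $Z$. There is a constant $c$ such that, for every Weil divisor $D$ on $Z$,
$$h^0(Z,D)\le\frac{x^n}{n!\,(P^n)^{n-1}}+c\,(x+1)^{n-1},\qquad\text{where } x=(D\cdot P^{n-1})_+ .$$
\end{lem}
\begin{proof}
We may assume that $P$ is very ample. Then $n-1$ general members of $|P|$ meet in a smooth irreducible curve $\Gamma$, contained in the smooth locus of $Z$, with normal bundle $P_{|\Gamma}^{\oplus(n-1)}$. Filtering sections by their order of vanishing along $\Gamma$, we obtain
$$h^0(Z,D)\le\sum_{j\ge0}\binom{j+n-2}{n-2}\,(x-jP^n+1)_+ .$$
Comparing this sum with the corresponding integral gives the statement.
\end{proof}

\subsection{Correspondences and ramification}\label{ssec: corr}
Let $f\colon X\to W$ be any surjective generically finite morphism with $X$ smooth. By a \emph{correspondence} of $f$ we mean an irreducible component $C$ of $X\times_WX$, with its reduced structure, that dominates $W$ and differs from the diagonal $\Delta$. The two projections $C\to X$ have the same degree $e(C)$.

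Identify $\Delta$ with $X$. Let $R_C$ be the sum of the prime divisors of $X$ that are not $f$-exceptional, each taken with its multiplicity in the scheme $C\cap\Delta$, and put $R_f:=\sum_CR_C$. Transposition fixes $\Delta$ pointwise, so $R_{C^t}=R_C$.

Let $S$ be a general fibre of $f$. A pair $(i,j)$ of distinct points of $S$ lies on a unique correspondence $C(i,j)$. For fixed $i$, each $C$ occurs for $e(C)$ values of $j$. Continuation along a general path in $W$ identifies any two general fibres and preserves the function $C(i,j)$. We define effective $\Q$-divisors
$$\rho_{ij}:=\frac{R_{C(i,j)}}{e(C(i,j))},\qquad\text{so that}\qquad \rho_{ij}=\rho_{ji}\quad\text{and}\quad\sum_{j\ne i}\rho_{ij}=R_f .$$
Given a total order on $S$, we put
\begin{equation}\label{eq: T}
T_i:=\sum_{j<i}\rho_{ij}\qquad(i\in S).
\end{equation}

\begin{lem}\label{lem: local}
Assume that $W$ is normal, and let $L\in\Pic(X)$. There is a smooth open set $U\subseteq W$, with complement of codimension at least $2$, covered by affine open sets $V$ with the following properties:
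\begin{enumerate}
\item $f^{-1}(V)=\Spec\OO(V)[x]/(g(x))$ with $g$ monic, and $L$ is trivial on $f^{-1}(V)$;
\item the factorization of $g$ into monic irreducible polynomials over $\C(X)$ has the form $g(y)=(y-x)\prod_Cg_C(y)$, where $\deg g_C=e(C)$ and $R_C=\dv g_C(x)$ on $f^{-1}(V)$.
\end{enumerate}
In particular, on $f^{-1}(U)$ the divisor $R_f$ is the ramification divisor of $f$.
\end{lem}
\begin{proof}
Let $\OO$ be the local ring of a prime divisor of $W$. Then $X\times_W\Spec\OO$ is the spectrum of a semilocal Dedekind domain $\OO'$, finite and free over $\OO$. Its closed fibre is a product of algebras $F[y]/(y^e)$, with $F$ a finite extension of the residue field of $\OO$. In characteristic zero such a product is generated by one element, hence so is $\OO'$, by Nakayama's lemma. Line bundles on $\Spec\OO'$ are trivial. Both facts extend to a neighbourhood, and this gives (i).

Over $V$, the scheme $X\times_WX$ is defined in $f^{-1}(V)\times\mathbb A^1$ by $g(y)=0$. Since $X$ is normal, the monic irreducible factors of $g$ have regular coefficients, and they define the reduced components. So $C\cap\Delta$ is defined by $g_C(x)$, which proves (ii). The ramification divisor is defined by $g'(x)=\prod_Cg_C(x)$.
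\end{proof}

\subsection{The constants}
It is convenient to work with the reciprocals
$$\gamma_k:=\frac1{c_{n,k}}=\frac1k\sum_{j=0}^{k-1}\Bigl(\frac j{k-1}\Bigr)^n,\qquad\gamma_\infty:=\frac1{n+1}=\int_0^1t^n\,dt .$$

\begin{lem}\label{lem: gamma}
The sequence $\gamma_k$ decreases strictly to $\gamma_\infty$.
\end{lem}
\begin{proof}
For $k\ge2$ and $0\le j\le k$ we have
$$\frac jk=\frac jk\cdot\frac{j-1}{k-1}+\frac{k-j}{k}\cdot\frac j{k-1}.$$
Applying the strictly convex function $t^n$ and summing over $j$ gives $(k+1)\gamma_{k+1}<(k+1)\gamma_k$. The $\gamma_k$ are Riemann sums for $\gamma_\infty$.
\end{proof}

\section{Proofs of the main results}

\subsection{Covers of projective space}
The following estimate does not involve abelian varieties.

\begin{prop}\label{prop: key}
Let $X$ be any smooth $n$-fold, let $\pi\colon X\to\pp^n$ be a surjective morphism and put $H_\pi:=\pi^*\OO(1)$. Fix a total order on a general fibre $S$ of $\pi$, and define $T_i$ by \eqref{eq: T}. Then every $L\in\Pic(X)$ satisfies
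$$n!\,h^0(X,L)\le\frac1{|S|}\sum_{i\in S}\vol(L+nH_\pi-T_i).$$
\end{prop}

\begin{proof}
Put $D_i:=L+nH_\pi-T_i$ and fix $\varepsilon>0$. For each $i$, choose $\mu_i\colon X_i\to X$ and $P_i$ as in Lemma \ref{lem: approx} for the class $D_i$. Choose $U\subseteq\pp^n$ and finitely many charts $V$ as in Lemma \ref{lem: local}. After removing from $U$ a closed set of codimension at least $2$ and refining the charts, we may assume that each $\mu_i$ is an isomorphism over $\pi^{-1}(U)$ and that $\OO(1)$ is trivial on each $V$.

\smallskip
\emph{Step 1: the Galois closure.}
Let $K_0=\C(z_1,\dots,z_n)$ and $K$ be the function fields of $\pp^n$ and $X$. Let $\Omega$ be a Galois closure of $K/K_0$ and put $N:=[\Omega:K]$. Let $Z$ be the normalization of $\pp^n$ in $\Omega$, and let $Z_U$ and $Z_V$ be the preimages in $Z$ of $U$ and $V$. The choice of a point of $Z$ above $\pi(S)$ identifies $S$ with the set of $K_0$-embeddings $\sigma_i\colon K\to\Omega$, in such a way that $(\sigma_i,\sigma_j)$ maps $Z$ dominantly to $C(i,j)$.

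Let $\nu_i\colon Z_i\to X_i$ be the normalization of $X_i$ in $\Omega$, taken via $\sigma_i$, and put $\varphi_i:=\mu_i\circ\nu_i\colon Z_i\to X$. The map $\nu_i$ is finite of degree $N$. There is a birational morphism $Z_i\to Z$, which is an isomorphism over $Z_U$.

On a chart $V$ with generator $x$, put $x_i:=\sigma_i(x)$. The function $x_i-x_j$ generates the ideal of the locus $\varphi_i=\varphi_j$ in $Z_V$. So the divisors of the functions $\prod_{j<i}(x_i-x_j)$ glue to a divisor on $Z_U$; we denote by $G_i$ its closure in $Z_i$. If $C=C(i,j)$, then $g_C$ is the minimal polynomial of $x_j$ over $K$, embedded in $\Omega$ by $\sigma_i$. Hence the norm of $x_i-x_j$ is $g_C(x)^{N/e(C)}$, and Lemma \ref{lem: local} gives
\begin{equation}\label{eq: norm}
\varphi_{i*}G_i=N\,T_i .
\end{equation}
Finally, choose a basis $b_1,\dots,b_{N|S|}$ of $\Omega$ over $K_0$ whose elements are integral over $\C[z_1,\dots,z_n]$. For some integer $c$, the $b_r$ are sections of the pullback of $\OO(c)$ to $Z$, and hence of $\varphi_i^*(cH_\pi)$ for every $i$.

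\smallskip
\emph{Step 2: reduction modulo $p$.}
The finitely many data chosen so far are defined over a finitely generated subring of $\C$. We specialize them to a general closed point of its spectrum and extend scalars to an algebraically closed field $\mathbb F$ of characteristic $p>0$, keeping the same notation.

The varieties $X$ and $X_i$ remain smooth and irreducible, and $Z$ and the $Z_i$ remain normal and irreducible. The extension $K/K_0$ remains separable of degree $|S|$, the $\sigma_i$ remain distinct, and the $b_r$ remain a basis. The charts, the description of $G_i$, the identity \eqref{eq: norm} and the intersection numbers are preserved. By semicontinuity, $h:=h^0(X,L)$ does not decrease. Below, $\vol(D_i)$ always means the volume in characteristic zero.

\smallskip
\emph{Step 3: filtering by the sheets.}
Let $Q$ be a power of $p$ and let $s_1,\dots,s_h$ be a basis of $H^0(X,L)$. As $K/K_0$ is separable, the monomials $z^u$ with $0\le u_1,\dots,u_n<Q$ form a basis of $K$ over $K^Q$. As $\mathbb F$ is perfect, it follows that the products $s_l^Qz^u$ are linearly independent over $\mathbb F$. They span a subspace
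$$\mathcal U\subseteq H^0\bigl(X,Q(L+nH_\pi)\bigr),\qquad\dim\mathcal U=Q^nh .$$
For $\xi=(v_r)\in\mathcal U^{\oplus N|S|}$ and $i\in S$, define
$$\xi_i:=\sum_r b_r\,\varphi_i^*v_r\ \in\ H^0\bigl(Z_i,\varphi_i^*(Q(L+nH_\pi)+cH_\pi)\bigr).$$
The $\sigma_i$ induce an isomorphism $K\otimes_{K_0}\Omega\cong\Omega^S$, and the $b_r$ are independent over $K_0$. So $\xi=0$ whenever all the $\xi_i$ vanish. Therefore the spaces
$$W_i:=\{\xi_i\ :\ \xi_j=0\text{ for all }j<i\}$$
satisfy
\begin{equation}\label{eq: total}
\sum_{i\in S}\dim W_i=N\,|S|\,Q^nh .
\end{equation}

We claim that every section in $W_i$ vanishes on $QG_i$. Fix a chart $V$, and trivialize $L$ on $\pi^{-1}(V)$ and $\OO(1)$ on $V$. Each $s_l$ becomes a polynomial in $x$ with coefficients in $\OO(V)$. So each element of $\mathcal U$ becomes a polynomial in $x^Q$ with coefficients in $\OO(V)$. Given $\xi$, there is thus a polynomial $F\in\OO(Z_V)[y]$ such that
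$$\xi_j=F(x_j^Q)\qquad\text{for all }j\in S .$$
The $x_j^Q$ are distinct elements of the domain $\OO(Z_V)$. If $\xi_j=0$ for all $j<i$, then $F$ is divisible by $\prod_{j<i}(y-x_j^Q)$ in $\OO(Z_V)[y]$. Hence $\xi_i$ is divisible by
$$\prod_{j<i}(x_i^Q-x_j^Q)=\prod_{j<i}(x_i-x_j)^Q,$$
as claimed.

\smallskip
\emph{Step 4: the dimension of $W_i$.}
Assume that $W_i\ne0$. Let $w\in W_i$ be general, and let $\Theta$ be the divisor obtained from $\dv(w)$ by removing the fixed part of $W_i$. Then $\dim W_i\le h^0(Z_i,\Theta)$, and $\Theta\le\dv(w)-QG_i$ by the claim. By \eqref{eq: norm},
$$\varphi_{i*}\Theta\le\varphi_{i*}\dv(w)-QNT_i\equiv N(QD_i+cH_\pi).$$
Since $w$ is general, $\Theta$ contains none of the finitely many $\varphi_i$-exceptional prime divisors. So $\nu_{i*}\Theta$ is the strict transform of $\varphi_{i*}\Theta$, and in particular $\nu_{i*}\Theta\le\mu_i^*\varphi_{i*}\Theta$. It follows that
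$$\Theta\cdot(\nu_i^*P_i)^{n-1}\le N\,\mu_i^*(QD_i+cH_\pi)\cdot P_i^{n-1}.$$
The line bundle $\nu_i^*P_i$ is ample, with $(\nu_i^*P_i)^n=NP_i^n$. Lemma \ref{lem: count} and the choice of $P_i$ now give
$$\dim W_i\le\frac{NQ^n}{n!}\bigl(\vol(D_i)+\varepsilon\bigr)+O(Q^{n-1}).$$
Substitute this in \eqref{eq: total}, divide by $N|S|Q^n$ and let $Q\to\infty$, with $p$ fixed. We obtain the required inequality up to an error $\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{The integral inequality}
We return to $a\colon X\to A$, and apply the notation of \S\ref{ssec: corr} to $a\colon X\to Y$. Put
$$B:=K_X-E_a-R_a .$$
If $m=1$, then $a$ has no correspondences and $R_a=0$. So Theorem \ref{thm: birational} is a special case of the next result.

\begin{thm}\label{thm: integral}
The divisor $B$ is pseudoeffective. For every $L\in\Pic(X)$ and every total order on a general fibre $S$ of $a$, we have
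$$n!\,h^0_a(X,L)\le\frac1m\sum_{i\in S}\int_0^1\vol(L-T_i-tB)\,dt .$$
\end{thm}

\begin{proof}
Let $d>m$ be a prime. The variety $Y_d:=\mu_d^{-1}(Y)$ is irreducible, being the image of $X\ud$. Let $\psi\colon Y_d\to\pp^n$ be the finite map given by $n+1$ general sections of $dH$. Its degree $\delta$ satisfies $\delta\ge d^n>m+1$. We will apply Proposition \ref{prop: key} to
$$\pi:=\psi\circ a_d\colon X\ud\to\pp^n,\qquad\text{for which}\quad H_\pi\equiv\tfrac1dM\ud .$$

The maps $\pi$ and $a_d$ have the same exceptional divisors. Locally, the Jacobian of $\pi$ is $a_d^*(dz_1\wedge\dots\wedge dz_n)$, where the $z_j$ are ratios of the chosen sections. As the sections vary, the forms $dz_1\wedge\dots\wedge dz_n$ generate $\Omega^n_A$ at any given point, because $dH$ is very ample. So for a general choice the exceptional part of the ramification divisor of $\pi$ is $E_a\ud$. By Lemma \ref{lem: local},
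\begin{equation}\label{eq: Rpi}
R_\pi\equiv\bigl(K_X-E_a+\tfrac{n+1}dM\bigr)\ud .
\end{equation}

Let $C$ be a correspondence of $a$. The degree $m\,e(C)$ of $C\to Y$ is prime to the degree $d^{2q}$ of $Y_d\to Y$, so $C\times_YY_d$ is irreducible. These base changes are thus the correspondences of $a_d$. They have degree $e(C)$ over $X\ud$, and their associated divisors are the $R_C\ud$. They are also correspondences of $\pi$, and we call the remaining correspondences of $\pi$ \emph{new}. By \eqref{eq: Rpi},
$$B_d:=\sum_{C'\text{ new}}R_{C'}\equiv\bigl(B+\tfrac{n+1}dM\bigr)\ud .$$
Since $B_d$ is effective and $d$ can be arbitrarily large, $B$ is pseudoeffective.

A general fibre of $\pi$ is a disjoint union of $\delta$ fibres $S_1,\dots,S_\delta$ of $a_d$, which we call blocks. Two of its points lie on a new correspondence exactly when they belong to different blocks. By the uniform position lemma \cite[Ch.~III, \S1]{ACGH}, applied to a general curve section of $Y_d$, the monodromy group of $\psi$ is the full symmetric group. So the monodromy group of $\pi$ induces every permutation of the blocks.

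Fix a point $x\in S_b$. Its stabilizer has index $m$ in the stabilizer of $S_b$. It therefore acts on the other $\delta-1$ blocks through a subgroup of index at most $m$ of their symmetric group. An intransitive subgroup has index at least $\delta-1>m$, so this action is transitive. Consequently, for every new $C'$, the $e(C')$ points $x'$ with $(x,x')\in C'$ are distributed equally among the blocks other than $S_b$.

Now identify each block with $S$, compatibly with the correspondences. Order the fibre of $\pi$ by listing $S_1,\dots,S_\delta$ one after the other, each with the order of $S$. By the previous paragraph, the divisor \eqref{eq: T} attached to the point $i$ of the block $S_b$ is
$$T_i\ud+t_bB_d,\qquad\text{where } t_b:=\frac{b-1}{\delta-1}.$$
Apply Proposition \ref{prop: key} to $L\ud$ and divide by $d^{2q}$. By \S\ref{ssec: rank}, we get
$$n!\,h^0_a(X,L)\le\frac1m\sum_{i\in S}\frac1\delta\sum_{b=1}^{\delta}\vol\Bigl(L-T_i-t_bB+\frac{n-(n+1)t_b}{d}\,M\Bigr).$$
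Let $d\to\infty$. Then $\delta\to\infty$, and the inner sums converge to the integrals in the statement, since the volume is uniformly continuous on bounded sets.
\end{proof}

\subsection{The higher Clifford--Severi lines}

\begin{proof}[Proof of Theorem \ref{thm: main} {\rm(i)}]
The line bundle $L$ is big, so Lemma \ref{lem: support} provides a linear form $\ell$. As $K_X-L$ is pseudoeffective, $\ell(K_X)\ge1$. Put
$$w:=\frac{\ell(B)}{\ell(K_X)},\qquad w_{ij}:=\frac{\ell(\rho_{ij})}{\ell(K_X)} .$$
These numbers are nonnegative, and $w+\sum_{j\ne i}w_{ij}=1$ for every $i$, because $\ell(E_a)=0$. For any order on $S$ and any $t\in[0,1]$ we have
$$\ell(L-T_i-tB)=1-\ell(K_X)\Bigl(tw+\sum_{j<i}w_{ij}\Bigr)\le(1-t)w+\sum_{j>i}w_{ij}.$$

Let $\Sigma$ range over the distinct sets $C\cup C^t$, where $C$ is a correspondence of $a$. Each $\Sigma$ defines a regular graph on $S$, of valency $e_\Sigma\ge k-1$. These graphs partition the pairs of points of $S$. The weight $w_{ij}$ is constant on the edges of $\Sigma$, and we write it as $w_\Sigma/e_\Sigma$. Then $w+\sum_\Sigma w_\Sigma=1$. Let $\tau_\Sigma(i)$ be the proportion of the $\Sigma$-neighbours of $i$ that come after $i$. Theorem \ref{thm: integral}, Lemma \ref{lem: support} (i) and convexity give, for every order,
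\begin{equation}\label{eq: chain}
\begin{split}
\frac{n!}{\blam(L)}&\le\frac1m\sum_{i\in S}\int_0^1\Bigl((1-t)w+\sum_\Sigma w_\Sigma\,\tau_\Sigma(i)\Bigr)^ndt\\
&\le w\,\gamma_\infty+\sum_\Sigma w_\Sigma\cdot\frac1m\sum_{i\in S}\tau_\Sigma(i)^n .
\end{split}
\end{equation}
As the order runs over all $m!$ possibilities, the position of $i$ relative to its $\Sigma$-neighbours is uniformly distributed. So $\tau_\Sigma(i)$ takes the values $0,1/e_\Sigma,\dots,1$ equally often, and the mean of $\tau_\Sigma(i)^n$ is $\gamma_{e_\Sigma+1}$. Averaging \eqref{eq: chain} and using Lemma \ref{lem: gamma}, we obtain
\begin{equation}\label{eq: average}
\frac{n!}{\blam(L)}\le w\,\gamma_\infty+\sum_\Sigma w_\Sigma\,\gamma_{e_\Sigma+1}\le\gamma_k ,
\end{equation}
which is the required inequality.
\end{proof}

\begin{rem}\label{rem: variant}
If $K_X-E_a-L$ is pseudoeffective, the same argument proves that $\lambda(L)\ge c_{n,k}\,n!$. One takes for $\ell$ a supporting form of $\vol^{1/n}$ on the big cone, normalized by $\ell(L)=1$, and replaces $\ell(K_X)$ by $\ell(K_X-E_a)$.
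\end{rem}

\begin{proof}[Proof of Theorem \ref{thm: main} {\rm(ii)}]
Assume that $k<\infty$ and $n!/\blam(L)=\gamma_k$. By \eqref{eq: average} and Lemma \ref{lem: gamma}, we have $w=0$, and $w_\Sigma=0$ unless $e_\Sigma=k-1$. Moreover both inequalities in \eqref{eq: chain} are equalities for every order, since they are equalities on average.

Suppose that two graphs $\Sigma\ne\Sigma'$ have positive weight. There is an order with $\tau_\Sigma(i)=0$ and $\tau_{\Sigma'}(i)=1$ for a given $i$, and for this order the second inequality in \eqref{eq: chain} is strict. So a single $\Sigma$ has positive weight. It has $w_\Sigma=1$ and valency $e=k-1$, and the sum $\sum_i\tau_\Sigma(i)^n$ does not depend on the order.

We claim that this graph is a disjoint union of complete graphs. Otherwise some vertex $j$ has two neighbours $i\neq l$ that are not adjacent. Consider two orders that begin with $i,j,l$ and with $i,l,j$ respectively, and agree afterwards. The first three values of $\tau_\Sigma$ are
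$$1,\ 1-\tfrac1e,\ 1-\tfrac1e\qquad\text{and}\qquad 1,\ 1,\ 1-\tfrac2e,$$
and the remaining values coincide. Since $2(1-\frac1e)^n<1+(1-\frac2e)^n$, the two sums differ. This contradiction proves the claim.

Thus $\Sigma$ defines a partition of $S$ into sets of $k$ elements, invariant under monodromy. It corresponds to a field between $\C(Y)$ and $\C(X)$. Let $W$ be the normalization of $Y$ in this field, and let $f\colon X\to W$ be the induced morphism, which has degree $k$. The correspondences of $f$ are the components of $\Sigma$, and $f$ and $a$ have the same exceptional divisors. So $w_\Sigma=1$ means that
$$\ell(K_X-R_f)=0 .$$

Let $W'\to W$ be a desingularization. By Lemma \ref{lem: local}, pulling back pluricanonical forms gives, for every $j\geq 1$, an inclusion
$$H^0(W',jK_{W'})\subseteq H^0\bigl(X,j(K_X-R_f)+E\bigr)$$
for some exceptional divisor $E$. By Lemma \ref{lem: support} (ii) and (iii), the space on the right has dimension at most $1$. As $W'$ has maximal Albanese dimension, we conclude that $\kappa(W')=0$. The Albanese map of a variety of Kodaira dimension zero is surjective with connected fibres \cite[Theorem 1]{Ka}. Hence $W'$ is birational to an abelian variety $A'$.

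Up to translation, $a$ therefore factors as $X\to A'\to A$, where the first map has degree $k$ and the second is a homomorphism with finite kernel. The dual homomorphism $\Pic^0(A)\to\Pic^0(A')$ is surjective, and it is injective because $a$ is strongly generating. So $A'\cong A$, which gives $q=n$ and $\deg a=k$.
\end{proof}

\subsection{The limiting line}
Theorem \ref{thm: birational} does not see the codimension of $a(X)$. For embeddings, we detect the codimension by means of the normal bundle.

\begin{prop}\label{prop: normal}
Assume that $a$ is an embedding, of codimension $r=q-n\ge1$ and with normal bundle $\cN$. Let $\mu\colon X'\to X$ be a smooth modification such that $\mu^*\cN$ has a filtration whose successive quotients are line bundles $N_1,\dots,N_r$. Then every $L\in\Pic(X)$ satisfies
$$n!\,h^0_a(X,L)\le\int_{[0,1]^r}\vol(D_t)\,dt,\qquad\text{where } D_t:=\mu^*L-\sum_{j=1}^rt_jN_j .$$
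\end{prop}
\begin{proof}
Fix $\varepsilon>0$. By compactness, there are finitely many polarized modifications of $X'$ such that, for every $t\in[0,1]^r$, one of them satisfies the inequality of Lemma \ref{lem: approx} for $D_t$. We reduce all the data modulo $p$, as in the proof of Proposition \ref{prop: key}. By semicontinuity on the dual abelian scheme, $h^0_a(X,L)$ does not decrease. Again, $\vol(D_t)$ denotes the volume in characteristic zero.

Let $Q$ be a power of $p$ and let $F\colon A\to A$ be the $Q$-th power Frobenius. Up to a twist of the ground field, $F$ is an isogeny of degree $Q^q$. So $F_*\OO_A$ is the Fourier--Mukai transform of the structure sheaf of the kernel $G$ of the dual isogeny \cite[(3.4)]{Mu}. For $\alpha\in\Pic^0(A)$, the space $H^0(X,L\otimes\alpha\otimes F_*\OO_A)$ is thus the space of sections over $X\times(\alpha+G)$ of the tensor product of $L$ with the Poincar\'e bundle. The scheme $G$ has length $Q^q$, so for general $\alpha$ this space has dimension $Q^qh^0_a(X,L)$, by cohomology and base change. Replace $L$ by $L\otimes\alpha$ and regard it as a sheaf on $A$. The projection formula gives
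$$h^0(A,F^*L)=Q^q\,h^0_a(X,L).$$

Let $I$ be the ideal sheaf of $X$. The sheaf $F^*L$ is a line bundle on the subscheme defined by the $Q$-th powers of the sections of $I$, and it restricts to $L^{\otimes Q}$ on $X$. Filter it by the powers of $I$. The associated graded sheaf is $L^{\otimes Q}\otimes\mathcal T$, where the vector bundle $\mathcal T$ is the symmetric algebra of $\cN^\vee$ modulo the $Q$-th powers of the sections of $\cN^\vee$. Ordering monomials lexicographically, we get a filtration of $\mu^*\mathcal T$ with quotients $-\sum u_jN_j$, for $0\le u_1,\dots,u_r<Q$. Lemma \ref{lem: count}, applied on the finitely many modifications chosen above, gives
$$Q^qh^0_a(X,L)\le\sum_uh^0\Bigl(X',Q\mu^*L-\sum_ju_jN_j\Bigr)\le\frac{Q^n}{n!}\sum_u\bigl(\vol(D_{u/Q})+\varepsilon\bigr)+O(Q^{q-1}).$$
Divide by $Q^q$, let $Q\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} {\rm(iii)}]
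Assume that $a$ is an embedding and $\lambda(L)=(n+1)!$. The divisor $K_X$ is big, so $r=q-n\ge1$. It is also globally generated, and $X$ contains no rational curves, so $K_X$ is ample.

By Theorem \ref{thm: birational} and Lemma \ref{lem: support},
$$\frac1{n+1}\le\int_0^1\bigl(1-t\,\ell(K_X)\bigr)_+^n\,dt=\frac1{(n+1)\,\ell(K_X)},$$
where we used $\ell(K_X)\ge1$. Hence $\ell(K_X)=1$, and so $K_X^n\le\vol(L)$. On the other hand, Lemma \ref{lem: count} gives $\vol(L)\le(L\cdot K_X^{n-1})^n/(K_X^n)^{n-1}$. Thus $(K_X-L)\cdot K_X^{n-1}\le0$. As $K_X-L$ is pseudoeffective and $K_X$ is ample, $L\equiv K_X$.

Suppose that $r\ge2$. The bundle $\cN$ is globally generated, with determinant $K_X$. Choose $r-1$ general sections of it. They are linearly independent outside a closed set of codimension at least $2$, and there they span a complete flag of subbundles. Let $\mu\colon X'\to X$ be a smooth modification on which this flag extends to a flag of subbundles of $\mu^*\cN$. The successive quotients are
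$$N_j=E_j\quad(j<r),\qquad N_r=\mu^*K_X-\sum_{j<r}E_j,$$
where the $E_j$ are effective and $\mu$-exceptional.

If all the $E_j$ are zero, we have an extension
$$0\to\OO_{X'}^{\oplus(r-1)}\to\mu^*\cN\to\mu^*K_X\to0 .$$
It splits, because $H^1(X',-\mu^*K_X)=0$ by Kawamata--Viehweg vanishing. Then $H^0(X,\cN^\vee)\ne0$, so a nonzero $1$-form of $A$ restricts to zero on $X$. This is impossible, as $a$ is strongly generating.

So some $E_j$ is nonzero. In Proposition \ref{prop: normal} we have
$$D_t\equiv(1-t_r)\mu^*K_X-\sum_{j<r}(t_j-t_r)E_j .$$
Since the $E_j$ are exceptional, $\vol(D_t)\le(1-t_r)^nK_X^n$ for all $t$. The inequality is strict on the open set where $t_j>t_r$ for all $j<r$, because subtracting a nonzero effective divisor from a nef and big one lowers the volume \cite[Theorem A]{FKL}. Integrating, we find $n!\,h^0_a(X,L)<K_X^n/(n+1)$, a contradiction.

Hence $X$ is a divisor in $A$. Its top self-intersection is $K_X^n>0$, so it is ample.
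\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: canonical}]
Let $X'\to X$ be a desingularization. The singularities of $X$ are canonical, hence rational. So the composite map $a'\colon X'\to A$ is the Albanese map of $X'$, and we have $h^0_{a'}(X',K_{X'})=\chi(\omega_X)$ and $\vol(K_{X'})=K_X^n$. The maps $a$ and $a'$ have the same Stein factorization $\overline X$, and by hypothesis $X\to\overline X$ is an isomorphism in codimension one. Therefore $H^0(\overline X,jK_{\overline X})=H^0(X,jK_X)$ for all $j$, and \eqref{eq: stein} gives $\bvol(K_{X'})=K_X^n$. It remains to apply Theorem \ref{thm: main} to $K_{X'}$, recalling that $c_{n,k}$ is strictly increasing in $k$.
\end{proof}

We finish with the examples that prove the last assertion of Theorem \ref{thm: main}.

\begin{ex}\label{ex: sharp}
(a) Let $A$ be an abelian $n$-fold, let $H$ be very ample and let $2\le k<\infty$. In the total space of $H$, consider the hypersurface $X$ given by
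$$y^k+sy+s'=0,$$
where $s\in H^0((k-1)H)$ and $s'\in H^0(kH)$ are general. It is smooth by Bertini's theorem. The projection $a\colon X\to A$ is finite, with
$$a_*\OO_X=\bigoplus_{j=0}^{k-1}\OO_A(-jH),\qquad K_X=(k-1)\,a^*H .$$
The first formula shows that $X$ is connected and that $a$ is strongly generating. We get
$$K_X^n=k(k-1)^nH^n,\qquad n!\,\chi(K_X)=\bigl(1^n+\dots+(k-1)^n\bigr)H^n,$$
so $\lambda(K_X)=c_{n,k}\,n!$.

Near a common zero, $s$ and $s'$ are part of a system of local coordinates on $A$. Two distinct roots $y,y'$ of the equation determine $s$ and $s'$, and can be chosen freely. So the space of ordered pairs of distinct roots is irreducible near that point, and the monodromy of $a$ is doubly transitive. Hence $k(a)=k$.

(b) Let $X$ be a smooth ample divisor in an abelian variety of dimension $n+1$. The inclusion $a$ is strongly generating by the Lefschetz theorem, and $k(a)=\infty$. Adjunction and Riemann--Roch give $K_X^n=X^{n+1}=(n+1)!\,\chi(K_X)$.
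\end{ex}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. \textbf{267}, Springer, 1985.

\bibitem{Ba} M.~A.~Barja, \emph{Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. \textbf{164} (2015), 541--568.

\bibitem{BPS} M.~A.~Barja, R.~Pardini, L.~Stoppino, \emph{Surfaces on the Severi line}, J. Math. Pures Appl. \textbf{105} (2016), 734--743.

\bibitem{BPS1} M.~A.~Barja, R.~Pardini, L.~Stoppino, \emph{Linear systems on irregular varieties}, arXiv:1606.03290.

\bibitem{BPS2} M.~A.~Barja, R.~Pardini, L.~Stoppino, \emph{Higher dimensional Clifford--Severi equalities}, arXiv:1806.03005.

\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

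\bibitem{DJLL} J.~Du, Z.~Jiang, S.~Ling, X.~L\"u, \emph{A Severi type inequality for surfaces with birational Albanese morphism}, arXiv:2612.21410 (the version of 15 December 2026 is signed by Du and Ling).

\bibitem{FKL} M.~Fulger, J.~Koll\'ar, B.~Lehmann, \emph{Volume and Hilbert function of $\R$-divisors}, Michigan Math. J. \textbf{65} (2016), 371--387.

\bibitem{Ji} Z.~Jiang, \emph{On Severi type inequalities}, arXiv:1901.11207.

\bibitem{Ka} Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981), 253--276.

\bibitem{Ku} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry, I and II}, Ergeb. Math. Grenzgeb. \textbf{48} and \textbf{49}, Springer, 2004.

\bibitem{LZ} X.~Lu, K.~Zuo, \emph{On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019), 231--248.

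\bibitem{Mu} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{Pa} R.~Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. \textbf{159} (2005), 669--672.

\bibitem{Zh} T.~Zhang, \emph{Severi inequality for varieties of maximal Albanese dimension}, arXiv:1303.4043.

\bibitem{Deg} \emph{On projective varieties of degree less than their dimension}, preprint (2026), arXiv:2612.15357.

\end{thebibliography}
\end{document}
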